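# Minimax Regret in Security Games with Non-myopic Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal defends $n$ targets for $T$ rounds against an agent who has unknown payoffs, discounts the future by a factor $\gamma$, and plays optimally against her learning algorithm. Haghtalab, Lykouris, Nietert, and Wei obtained regret $\widetilde O(n\log T+nT_\gamma)$ for this problem, where $T_\gamma=1/(1-\gamma)$. We improve both terms and obtain $\widetilde O(n\log\log T+T_\gamma)$. For fixed regularity constants, $\gamma\ge 1/2$, and $T\ge n^{\log n}$, we show that the minimax regret is
$$\Theta\big(\min\{T,\ n\log\log T+T_\gamma\log n\}\big).$$
If the principal knows only an upper bound on the discount factor, so that the agent may be myopic, the optimal first term becomes $n\log(T/n)$. With no knowledge of $\gamma$, we obtain regret $\widetilde O(n\log T+T_\gamma)$ with no $T_\gamma\log T$ term. This answers a question of the same authors for security games.

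## 1 Introduction

In a Stackelberg security game (SSG), a principal announces how well she will cover each of $n$ targets, and an agent then attacks one of them. A principal who does not know the agent's payoffs can try to infer them from repeated attacks. A long-lived agent anticipates this and may attack the wrong target on purpose.

Haghtalab, Lykouris, Nietert, and Wei [HLNW22] counter such manipulation with delays. If an attack has no consequences for about $T_\gamma=1/(1-\gamma)$ rounds, then a $\gamma$-discounting agent nearly best responds. Their algorithm Clinch finds the optimal coverage from $\widetilde O(n)$ such responses. Combining the two ideas gives regret
$$O\Big(n\log\tfrac{Cn}{W}\log T+nT_\gamma\log^2\tfrac{CnT_\gamma}{W}\Big),$$
where $C$ and $W$ are regularity constants [HLNW22, Theorem 4.2]. The first term pays for about $n$ queries per bit of precision, and the second pays for a delay after every query. To our knowledge, neither has been improved for this model. We ask:

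> *Must the principal wait out the agent's horizon once per target?*
>
> *Can the agent's foresight be used to speed up learning?*

### 1.1 Our contribution

The answers are no and yes. Let $R^\star(n,T,\gamma)$ be the minimax regret over $n$-target SSGs with constants $C$ and $W$, when $\gamma$ is known.

**Theorem 1.1.** *Fix $C\ge4$ and $W\le1/4$. For all $n\ge3$, $\gamma\in[1/2,1)$, and $T\ge n^{\log n}$,*
$$R^\star(n,T,\gamma)=\Theta\big(\min\{T,\ n\log\log T+T_\gamma\log n\}\big).$$
*The upper bound holds for every $T$.*

Table 1 lists our other results. They use only the assumptions of [HLNW22]. In particular, payoffs may be non-linear.

| Principal knows | [HLNW22] | This work | Lower bound (this work) |
|---|---|---|---|
| $\gamma\ge1/2$ exactly | $\widetilde O(n\log T+nT_\gamma)$ | $O_{C,W}(n\log\log T+T_\gamma\log n)$ | matching for $T\ge n^{\log n}$ |
| $\gamma>0$ exactly | $\widetilde O(n\log T+nT_\gamma)$ | $O\big(n\log\log T+(n+T_\gamma)(\Lambda+\log\frac1\gamma)^4\big)$ | $\Omega(n\log\log T)$ for large $T$ |
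| an upper bound $\gamma$ | $\widetilde O(n\log T+nT_\gamma)$ | $O_{C,W}(n\log\frac Tn+T_\gamma\log n)$ | matching |
| nothing about $\gamma$ | $\widetilde O(n\log^2T+nT_\gamma\log T)$ | $O(n\log T+(n+T_\gamma)\Lambda^4)$ | as in the previous row |

*Table 1: Regret bounds. Here $\Lambda=\log(2nCT_\gamma/W)$ does not depend on $T$. The third row assumes $T\ge10n$, and all rates are capped at $T$.*

**Search with few delays.** We let the principal react immediately within a block of $O(n)$ rounds, and we delay only the block's output (Section 2). Section 3 constructs blocks that make progress on all targets at once, even though the agent plays strategically inside them. For fixed $C$, a constant number of delays halves the error.

**Doubly logarithmic regret.** In Section 4 the principal asks the agent where the optimum lies. She first makes him almost indifferent between attacking her preferred target and deviating, so that a deviation can serve as a message. Rare audits make these messages truthful. This squares the error at a cost of $O(n)$ regret.

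**Lower bounds.** Section 5 shows that both terms of Theorem 1.1 are necessary, even for linear payoffs. It also shows that a myopic agent can force regret $\Omega(n\log(T/n))$. Hence no reduction to best-responding agents can attain the rate of Theorem 1.1.

### 1.2 Related work

Learning in SSGs from exact best responses was studied in [LCM09, BHP14, PSTZ19]. We take from [HLNW22] the model, the delay argument, the practice of exploiting during delays, and the equilibrium structure of Section 2.2. That structure builds on [KYK+11].

For posted prices, Kleinberg and Leighton [KL03] obtained $\Theta(\log\log T)$ regret against a myopic buyer, and we use their one-sided search. Discounting buyers were studied in [ARS13, MM14, Dru17], with an $\Omega(T_\gamma)$ lower bound in [ARS13]. Zuo [Zuo26] obtains $O(T_\gamma)$ regret when the seller may offer menus. Our principal has neither menus nor money, and she faces $n$ unknown functions. Learning from strategic followers in other models is treated in [ADHX25, WZY25, LL26].

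Several of our tools are adapted from elsewhere:

- Lemma 3.1 uses the perceptron potential [Nov62].
- Threats appear in repeated games with known payoffs [ZT15, CAK23].
- The prices in Lemma 4.2 make threshold types indifferent, as in [Mye81]. See [VD18] for pricing trees with discounting.
- Securing truthful reports through random checks is standard in auditing [MP89] and in rational proofs [AM12].
- Theorem 5.1 uses attackers who imitate other types, a behavior studied in [GGT+19].

## 2 Framework

### 2.1 Model

There are $n\ge2$ targets and $T\ge16$ rounds. Logarithms are natural unless marked. The principal's strategy space $\mathcal X\subseteq[0,1]^n$ is closed, convex, and downward closed. In each round she plays $x\in\mathcal X$, and the agent sees $x$ and attacks some $y\in[n]$. They receive $u^y(x_y)$ and $v^y(x_y)$ respectively, both in $[0,1]$. The principal knows $\mathcal X$ and $u$ but not $v$.

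As in [HLNW22], she also knows constants $C\ge1$ and $W\in(0,1]$ with two properties. First, for $s<t$,
$$\frac1C\le\frac{v^y(s)-v^y(t)}{t-s}\le C,\qquad 0<\frac{u^y(t)-u^y(s)}{t-s}\le C.$$
Second, any target $y$ that is a best response to some strategy is a best response to one with $x_y\ge W$.

The principal commits to a possibly randomized policy. A *$\gamma$-discounting agent* knows this policy and maximizes his expected payoff, with weight $\gamma^{t-1}$ on round $t$. For $\gamma=0$ he best responds in every round. Ties are resolved arbitrarily.

Let $\mathrm{OPT}$ be the largest value of $u^y(x_y)$ over pairs in which $y$ is a best response to $x$. *Regret* is $T\cdot\mathrm{OPT}$ minus the principal's expected total payoff. We write $e_y$ for a basis vector and $\mathbf 1_S$ for an indicator vector.

### 2.2 Structural properties

Define the *level* $w(x)=\max_yv^y(x_y)$. It is non-increasing and $C$-Lipschitz in $\ell_\infty$. A target $y$ is an *$\varepsilon$-best response* to $x$ if $v^y(x_y)\ge w(x)-\varepsilon$. Put
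$$w^\star=\min_{x\in\mathcal X}w(x),\qquad x^\star_y=\min\{s:v^y(s)\le w^\star\},\qquad A^\star=\{y:v^y(0)\ge w^\star\}.$$
A *$\delta$-estimate* is a point $\ell\in\mathcal X$ with $\|\ell-x^\star\|_\infty\le\delta$. The next two lemmas are essentially in [HLNW22]. We prove them in Appendix A in the form that we need.

**Lemma 2.1.**

1. *We have $x^\star\in\mathcal X$ and $\mathrm{OPT}=\max_{y\in A^\star}u^y(x^\star_y)$. For $y\in A^\star$, $v^y(x^\star_y)=w^\star$ and $x^\star_y\ge W$. All other coordinates of $x^\star$ vanish.*
2. *If $v^y(s)\ge w^\star-\varepsilon$, then $s\le x^\star_y+C\varepsilon$. This applies to $s=x_y$ whenever $y$ is an $\varepsilon$-best response to $x\in\mathcal X$.*
3. *For all $x\in\mathcal X$ and all $y$, $x^\star_y\le x_y+C(w(x)-w^\star)$.*
4. *For all $t>0$, $x^\star+t\mathbf 1_{A^\star}\notin\mathcal X$.*

**Lemma 2.2.** *Let $\ell$ be a $\delta$-estimate with $\delta\le W/(12C^2)$. Then $A^\star=\{y:\ell_y>W/2\}$. For $y\in A^\star$, the strategy $\ell^y=\ell-3C^2\delta e_y$ lies in $\mathcal X$ and satisfies $w(0)-w(\ell^y)\ge W/(2C)$. At $\ell^y$, the agent prefers $y$ to the next best target by at least $C\delta$, and by at most $5C^3\delta$ if $|A^\star|\ge2$.*

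*If $\hat y$ maximizes $u^y(\ell_y)$ over $A^\star$, then playing $\tilde x=\ell^{\hat y}$ against the response $\hat y$ costs at most $4C^3\delta$ regret.*

In an *idle* round, the principal plays $\tilde x$ for her current estimate and ignores the response. If the estimate is too coarse for Lemma 2.2, or $\tilde x$ is undefined, she plays $0$. The agent best responds whenever his response is ignored. So with a $\delta$-estimate, an idle round always costs at most $\min\{1,12C^3\delta/W\}$.

### 2.3 Reduction to isolated blocks

A *block* is a routine of fixed length that produces an output. It may react to the agent immediately.

**Definition 2.3.** To run a block *with leakage $\varepsilon$*, run $m$ consecutive copies of it and then idle for $D$ rounds, where $\gamma^DT_\gamma\le m\varepsilon$. Then draw $i\in[m]$ uniformly and retain only the output of copy $i$. If $m>1$, announce $i$ by playing $(i/m)x^\circ$ for one round, where $x^\circ\in\mathcal X\setminus\{0\}$ is fixed. Unless stated otherwise, $m=1$ and $D$ is minimal.

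All our policies use fresh, finitely supported randomness, and their state is determined by the public history. For such policies we prove the following in Appendix A.

**Proposition 2.4.** *Suppose a block is run with leakage $\varepsilon$ against an agent with discount factor at most $\gamma$. Whatever the principal does afterwards, the agent's play in each copy is optimal for the block alone, with an added last-round bonus in $[0,\varepsilon]$ that depends only on the output.*

Thus no deviation within the block gains more than $\varepsilon$, discounted to the round where it starts. In particular, if the block's strategies do not depend on its responses, every response is an $\varepsilon$-best response.

We use one result as a black box.

**Theorem 2.5** ([HLNW22, Theorem 3.9]). *For $\delta\in(0,1]$, Clinch finds a $\delta$-estimate using $O(n\log(Cn/\delta))$ queries answered by $\frac{\delta}{33C^3n}$-best responses.*

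## 3 Searching with Few Delays

We give two search algorithms. The first has the optimal dependence on $n$ and $T_\gamma$. The second depends only polylogarithmically on $C$.

### 3.1 Design and analysis of Lift

To lower the level of a strategy $\ell$, the principal must raise the coverage of all near-best targets together. She does not know which targets these are, and she cannot afford to raise every target. The following block learns a suitable set.

**Algorithm 1: Lift$(\ell,\eta)$.** Let $Z=\{z\in[0,1]^n:\ell+2\eta z\in\mathcal X\}$ and $z=0$. For $N=9n$ rounds:

1. Let $S=\{y:z_y\ge1/2\}$. Play $\ell+\eta\mathbf 1_S$ and observe $y$.
2. If $y\notin S$, replace $z$ by the Euclidean projection of $z+e_y/2$ onto $Z$. Otherwise keep $z$, and call the round a *rest*.

Output the union of the set $S$ at the first rest and the set $S$ given by the final $z$. If there is no rest, output $\emptyset$.

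Each strategy is feasible because $\mathbf 1_S\le2z$. By convexity and downward closure, the output $S^\circ$ satisfies $\ell+\frac\eta2\mathbf 1_{S^\circ}\in\mathcal X$.

**Lemma 3.1 (Lift).** *Suppose $\ell\le x^\star$ and $w(\ell)>w^\star+20C\eta$. If Lift is run with leakage $\varepsilon=\eta/(36Cn)$, then $w(\ell+\frac\eta2\mathbf 1_{S^\circ})\le w(\ell)-\frac\eta{2C}$.*

The proof is in Appendix B.1. It shows that misleading attacks are too expensive to be frequent, so the agent must rest at some point. It then shows that he would not rest if a near-best target were missing from both recorded sets.

**Algorithm 2: LiftSearch$(\delta)$.** Start with $\ell=0$. Run epochs $\eta=1,\frac12,\frac14,\dots$, ending with the first one in which $21C^2\eta\le\delta$. In each epoch, all blocks use $\varepsilon=\eta/(36Cn)$ and $m=\lceil\eta T_\gamma/n\rceil$.

1. Repeat $\lceil88C^2\rceil$ times:
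   - Run Lift$(\ell,\eta)$ and set $x^+=\ell+\frac\eta2\mathbf 1_{S^\circ}$.
   - In one block padded to $n$ rounds, play $x^+-\frac\eta2e_y$ for each $y\in S^\circ$. *Keep* $y$ if the response is $y$.
   - Add $\eta/2$ to $\ell_y$ for every kept $y$.
2. Replace each $\ell_y$ by $\max\{\ell_y-\eta,0\}$.

Idle rounds use the estimate from the previous epoch.

**Theorem 3.2.** *Against any agent with discount factor at most $\gamma$, and for $\delta\le1/2$, LiftSearch returns a $\delta$-estimate. It lasts $O_C\big((n+T_\gamma\log\frac n\delta)\log\frac1\delta\big)$ rounds and incurs regret $O_{C,W}(n\log\frac1\delta+T_\gamma\log n)$.*

*Proof.* Call $w(\ell)-w^\star$ the gap. We show that each epoch starts with $\ell\le x^\star$ and gap at most $42C\eta$. This holds initially.

Suppose that $\ell\le x^\star$ and the gap exceeds $20C\eta$. A target $y\in S^\circ$ that is not kept has $v^y(\ell_y)\le w(x^+)+\varepsilon$. By Lemma 3.1, the repetition therefore lowers the level by at least $\eta/(4C)$. A kept target has
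$$v^y(\ell_y+\eta/2)\ge w(\ell)-C\eta-\varepsilon>w^\star,$$
so $\ell\le x^\star$ is preserved.

The gap thus falls to $20C\eta$ or less during Step 1, and further repetitions cannot raise it. Every kept target has $\ell_y\le x^\star_y+C\varepsilon$ before its update, by Lemma 2.1(2). Hence $\ell\le x^\star+\eta\mathbf 1$ throughout, and $\ell$ stays feasible because it is dominated by $x^+$. Step 2 restores $\ell\le x^\star$ and leaves a gap of at most $21C\eta$. This proves the invariant. By Lemma 2.1(3), the epoch ends with a $21C^2\eta$-estimate.

Since $T_\gamma/(m\varepsilon)\le36Cn^2/\eta^2$, each delay has length $O(T_\gamma\log(Cn/\eta))$. An epoch therefore has $O(C^2(n+\eta T_\gamma))$ non-idle rounds and $O(C^2T_\gamma\log(Cn/\eta))$ idle rounds. Each idle round costs $O(\min\{1,C^5\eta/W\})$. Summing over $\eta$ gives both bounds. ∎

Here and in Section 4.1, the principal idles until the end if the next epoch or phase would overrun the horizon. Our bounds allow for the idle cost on every round of that epoch or phase, so they remain valid. Taking $\delta=Wn/(12C^3T)$ and then idling gives the following.

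**Corollary 3.3.** *For $T\ge10n$, a single policy has regret $O_{C,W}(n\log(T/n)+T_\gamma\log n)$ against all agents with discount factor in $[0,\gamma]$.*

### 3.2 Polylogarithmic dependence on the slope bound

A forward-looking agent can be made to compare two chosen targets even when all others are uncovered. The principal rewards him with the strategy $0$ if he attacks one of the two, and otherwise punishes him with her best strategy so far. Such comparisons can be run for all targets in one block. They lead to a punishment that is about twice as strong, and the process repeats. Appendix B.2 defines the resulting algorithm, ThreatSearch, and proves the following.

**Theorem 3.4.** *Let $\delta\le1$ and $\varepsilon=\delta W/(26C^4n)$. ThreatSearch$(\delta)$ uses $O(\log^3(1/\varepsilon))$ blocks of at most $4n$ rounds each. If these are run with leakage $\varepsilon$ and the agent's discount factor is at least $0.9$, it returns a $\delta$-estimate.*

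## 4 Regret Bounds against Non-myopic Agents

### 4.1 An audit-based algorithm for known discount factor

Fix $\gamma\in(0,1)$ and a $\delta$-estimate with
$$\delta\le\delta_0:=\big(\gamma W/(2C)\big)^{12}.$$
We describe a *phase* that produces a $\delta^2$-estimate. The set $A^\star$ is known by Lemma 2.2. If it is a singleton, Lemma 2.1(4) determines $x^\star$, so assume $|A^\star|\ge2$. Put $\sigma=\delta^2/4$ and $M=\lceil\delta^{-1/2}\rceil$.

**Definition 4.1.** An *$(\alpha,H)$-audit* is an $H$-round routine that outputs a vector $z$. Whatever the principal later does with $z$, optimal play by the agent must give $z\le x^\star+\sigma\mathbf 1$ almost surely, and $\Pr(z_y\ge x^\star_y-\sigma)\ge\alpha$ for each $y$.

Given an audit, set
$$\tau=\frac{\gamma^{2n+H+1}\alpha\delta^2}{6n},\qquad\varepsilon=\frac{\delta\tau}2,\qquad B=(n+H)\log\frac1\gamma+\log\frac{nT_\gamma}{\alpha\delta}.$$
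The phase runs its blocks with leakage $\varepsilon$.

**Scans.** Suppose an unknown $\theta$ lies in a known interval of length at most one. Suppose also that we can test a point $a$, where "yes" implies $\theta\le a+\rho$ and "no" implies $\theta\ge a-\rho$.

A *scan* divides the interval into $M$ equal parts and tests the division points in increasing order until the first "yes". It recurses on the part just below that point, or on the last part if every answer is "no". After $k=\lceil\log_M(1/\rho)\rceil$ passes, the left endpoint is within $2\rho$ of $\theta$. The scan uses at most $kM$ tests, and at most $k$ are answered "yes".

**Offers.** An *offer at price $\pi\in[0,1]$* takes two rounds. The principal first plays $\tilde x$, and the agent *accepts* by attacking any target other than $\hat y$. If he accepts, she next plays $0$ with probability $\pi$. In every other case she plays $\tilde x$ again. The second response is ignored.

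Let $c$ be the agent's margin for $\hat y$ at $\tilde x$, and let $g=w(0)-w(\tilde x)$. Accepting gains him $\gamma g(\pi-\theta)$, where $\theta=c/(\gamma g)$. Lemma 2.2 and $\delta\le\delta_0$ give
$$\gamma g\ge\delta,\qquad\delta\le\theta\le1/2.$$
A rejected offer costs the principal $O(C^3\delta)$, and an accepted offer costs at most $2$.

The phase begins by learning $\theta$ with a single delay.

**Lemma 4.2 (Calibrate).** *Let $k=\lceil\log_M(1/\tau)\rceil$. There is a block of $O(kMT_\gamma)$ rounds that outputs a price $\pi_0\in[\theta-5\tau,\theta-\tau]$. It consists of offers and idle rounds, and at most $k$ offers are accepted.*

*Proof.* Consider the decision tree of a scan of $[0,1/2]$ with $\rho=\tau$. We implement each test by an offer and read acceptance as "yes". Consecutive offers start $\lceil2T_\gamma\rceil$ rounds apart, so the discount between them is some $\beta\le1/3$. All other rounds are idle.

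We set prices from the leaves upward. Once a subtree has prices in $[0,1]$, let $V(t)$ be the maximum over its paths of
$$\sum_{j\ge0}\beta^j(\pi_j-t)\,\mathbf 1\{\text{offer }j\text{ is accepted}\}.$$
For $t\ge0$, this function lies in $[0,3/2]$ and has slopes in $[-3/2,0]$. At a node that tests $a$, with subtree values $V_{\rm yes}$ and $V_{\rm no}$, set
$$\pi=a+\beta\big(V_{\rm no}(a)-V_{\rm yes}(a)\big).$$
The advantage of accepting is $\Gamma(t)=\pi-t+\beta(V_{\rm yes}(t)-V_{\rm no}(t))$. It vanishes at $a$ and has slopes at most $-1/2$.

Every test point in the "yes" subtree is below $a$. By induction, rejecting all of those offers is optimal at $t=a$, so $V_{\rm yes}(a)=0$. Hence $\pi\in[a,a+1/2]$ is a valid price.

The agent's advantage within the block is $\gamma g\,\Gamma(\theta)$. By Proposition 2.4, acceptance implies $\gamma g\,\Gamma(\theta)\ge-\varepsilon$, and so $\theta\le a+\tau$. Likewise, rejection implies $\theta\ge a-\tau$. The scan returns $\hat\theta$ within $2\tau$ of $\theta$, and we output $\hat\theta-3\tau$. ∎

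Accepting an offer at price $\pi_0$ costs the agent between $2\varepsilon$ and $5\tau$. We use such offers to ask questions.

**Algorithm 3: Ask$((a_y)_{y\in Y})$, for $Y\subseteq[n]$.**

1. For each $y\in Y$, make an offer at price $\pi_0$. Let $J$ be the set of targets whose offers are accepted.
2. With probability $\delta$, announce an audit by playing $0$. Otherwise play $\tilde x$.
3. If an audit was announced, run it to obtain $z$. Then play $0$ with probability $|\{y\in J:z_y\ge a_y\}|/n$, and play $\tilde x$ otherwise.

Pad with idle rounds to length $2n+H+2$, and output $J$.

**Lemma 4.3 (Ask).** *If $y\in J$, then $x^\star_y\ge a_y-\sigma$. If $y\in Y\setminus J$, then $x^\star_y\le a_y+\sigma$.*

*Proof.* In the block alone, let $F(J)$ be the agent's optimal value from the start of an audit. The audit does not depend on $J$, so any way of playing it for one set is available for another. Fix a set $J$ that omits $y$.

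Suppose $a_y>x^\star_y+\sigma$. Optimal play for $J\cup\{y\}$ gives $z_y<a_y$, so it earns the same amount for $J$. Thus $F(J\cup\{y\})\le F(J)$. Whatever the agent does with the other offers, rejecting offer $y$ gains at least $2\varepsilon$. By Proposition 2.4, he rejects it.

Suppose $a_y<x^\star_y-\sigma$. Optimal play for $J$ gives $z_y\ge a_y$ with probability at least $\alpha$. Thus $F(J\cup\{y\})\ge F(J)+\gamma^H\alpha g/n$. With probability $\delta$, an audit starts within $2n+1$ rounds of the offer. Accepting therefore gains at least
$$\gamma^{2n+H+1}\delta\alpha g/n-5\tau\ge\tau>\varepsilon,$$
and he accepts. ∎

**Proposition 4.4.** *Given an $(\alpha,H)$-audit, a $\delta$-estimate with $\delta\le\delta_0$ can be turned into a $\delta^2$-estimate with regret*
$$O\Big(n+\frac B{\log(1/\delta)}+\delta^{1/4}T_\gamma B\Big).$$

*Proof.* First calibrate. Then scan for the $n$ numbers $1-x^\star_y$ in parallel, with $\rho=\sigma$. By Lemma 4.3, one call to Ask supplies a valid test for every unfinished scan. Each scan has at most five passes, so $5M$ calls suffice and at most $5n$ offers are accepted. We obtain each $x^\star_y$ to within $2\sigma$. Subtracting $2\sigma$ and truncating at zero gives a point below $x^\star$, which is a $\delta^2$-estimate.

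Since $\log(1/\tau)=O(B)$, calibration has $O(B/\log(1/\delta))$ accepted offers, and each delay has length $O(T_\gamma B)$. Also $n+H\le T_\gamma B$, because $\log(1/\gamma)\ge1/T_\gamma$. The phase therefore lasts $O(MT_\gamma B)$ rounds.

Audits, with their announcements and rewards, cost at most $5M\delta(H+2)$ in expectation. Apart from these and the accepted offers, each round costs at most $4C^3\delta$. The bound follows from $MC^3\delta\le\delta^{1/4}$. ∎

**Theorem 4.5.** *Suppose $\gamma$ is known.*

1. *For every $\gamma\in(0,1)$, there is a policy with regret $O\big(n\log\log T+(n+T_\gamma)\log^4\frac{2nCT_\gamma}{\gamma W}\big)$.*
2. *For $\gamma\ge1/2$, there is a policy with regret $O_{C,W}(n\log\log T+T_\gamma\log n)$.*

*Proof.* Each policy finds an initial estimate, runs phases until $\delta\le T^{-2}$, and then idles. There are $O(\log\log T)$ phases. The final idling costs at most $1$, since $4C^3\delta\le\sqrt\delta$. Put $\delta_1=(\gamma W/(2nCT_\gamma))^{12}$.

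*Phases with $\delta\le\delta_1$.* Let $\mu=\sigma/(4C^2)$. The audit draws $x$ uniformly from $\mu\mathbb Z^n\cap[0,1]^n$ and replaces it by $0$ if it is infeasible. It plays $x$ with leakage $\mu$ and outputs $x_ye_y$, where $y$ is the response.

By Lemma 2.1(2), the output is at most $x^\star+\sigma\mathbf 1$. The second requirement of Definition 4.1 is trivial if $x^\star_y\le\sigma$. Otherwise, round $x^\star-3C^2\mu e_y$ down to the grid. At that point $y$ pays at least $w^\star+3C\mu$, and every other target pays at most $w^\star+C\mu$. So the response is $y$, and its coverage is at least $x^\star_y-\sigma$.

We may thus take $\alpha=(1+1/\mu)^{-n}$, and we have $H\log(1/\gamma)\le\log(T_\gamma/(\mu\gamma^2))$. This gives $B=O(n\log(1/\delta))$. By Proposition 4.4 and $\delta\le\delta_1$, the phase costs $O(n)$. It remains to reach accuracy $\delta_1$.

*Part 1.* If $\gamma\ge0.9$, run ThreatSearch$(\delta_1)$. Otherwise $T_\gamma<10$, and we run Clinch with each query as its own block. By Theorems 3.4 and 2.5, either takes $O((n+T_\gamma)\log^4(1/\delta_1))$ rounds.

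*Part 2.* Constants may now depend on $C$ and $W$. If $T_\gamma\ge n$, run LiftSearch$(\delta_1)$. This costs $O(n\log T_\gamma+T_\gamma\log n)=O(T_\gamma\log n)$.

If $T_\gamma<n$, run LiftSearch$(\delta_0)$, at cost $O(n+T_\gamma\log n)$. While $\delta>\delta_1$, run phases with LiftSearch$(\sigma)$ as the audit, so that $\alpha=1$. In these phases $\log(1/\delta)=O(\log n)$. Theorem 3.2 and $\log(1/\gamma)\le2/T_\gamma$ give
$$B=O\big((n/T_\gamma+\log n)\log(1/\delta)\big).$$
Each such phase therefore costs $O(n+\delta^{1/8}T_\gamma\log n)$. Since $\delta$ is squared in each phase, the second terms sum to $O(T_\gamma\log n)$. ∎

### 4.2 A self-checking algorithm for unknown discount factor

When $\gamma$ is unknown, we lengthen the delays over time and repeatedly test the current estimate. The test is constructed in Appendix C.

**Lemma 4.6 (Check).** *Let $\delta\le(W/(2C))^4$ and $\ell\in\mathcal X$. There is a block Check$(\ell,\delta)$ of at most $n$ rounds with the following properties when run with leakage $\delta^2/2$. It passes if $\ell$ is a $\delta^2$-estimate, and it passes only if $\ell$ is a $\delta$-estimate.*

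**Algorithm 4: SelfCheck.** Start with $\ell=0$. In epoch $j=1,2,\dots$, let $\delta_j=4^{-j}(W/(2nC))^4$.

1. Run Check$(\ell,\delta_j)$ with delay $2^j$. If it passes, end the epoch.
2. Recompute $\ell$ by Clinch at accuracy $\delta_j^4$, with delay $\lceil2^j/n\rceil$ after each query. Set $\ell=0$ if Clinch fails to return a feasible point within its query bound. Run Check as in Step 1, and end the epoch if it passes.
3. Recompute $\ell$ by ThreatSearch$(\delta_j)$, with delay $2^j$ after each block.

Idle rounds treat the previous epoch's output as a $\delta_{j-1}$-estimate.

**Theorem 4.7.** *For every $\gamma\in[0,1)$, SelfCheck has regret $O(n\log T+(n+T_\gamma)\Lambda^4)$, where $\Lambda=\log(2nCT_\gamma/W)$. It needs to know neither $\gamma$ nor $T$.*

*Proof.* Leakage $\delta_j^5$ suffices for all three routines, and $\log(T_\gamma/\delta_j^5)=O(j+\Lambda)$. For a large absolute constant $K$, the long delays achieve this leakage once $2^j\ge KT_\gamma\Lambda$. The short delays achieve it once $2^j\ge KnT_\gamma\Lambda$.

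Let $j_1=O(\Lambda)$ be the first epoch satisfying the second inequality. Let $j_0$ be the first epoch satisfying the first inequality if $\gamma\ge0.9$, and let $j_0=j_1$ otherwise. Then $2^{j_0}=O((n+T_\gamma)\Lambda)$, and every epoch $j\ge j_0$ ends with a $\delta_j$-estimate.

Epoch $j$ lasts $O((n+2^j)\log^3(1/\delta_j))$ rounds. The epochs up to $j_0$ therefore cost $O((n+T_\gamma)\Lambda^4)$. In later epochs an idle round costs at most $4C^3\delta_{j-1}$, and these costs sum to $O(1)$. The non-idle rounds of the epochs up to $\max\{j_1,\Lambda\}$ number $O(n\Lambda^4)$.

After that, Step 3 never runs. If Step 2 runs in epoch $j$, it uses $O(nj)$ queries. Its output passes every check through epoch $2j$, because $\delta_j^4\le\delta_{2j}^2$. There are $O(\log T)$ epochs, so these runs and all the checks together cost $O(n\log T)$. ∎

## 5 Lower Bounds

All three bounds use one family of games. Let $n\ge3$ and $k=\lfloor(n-1)/2\rfloor$. The targets are a special target $0$ and $k$ pairs $(i+,i-)$. If $n$ is even, add a target with $v(s)=(1-s)/4$, which will never be a best response. Set
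$$\mathcal X=\{x\in[0,1]^n:x_{i+}+x_{i-}\le1\text{ for all }i\},$$
$$u^0(s)=\tfrac{1+s}2,\qquad u^y(s)=\tfrac s2\quad(y\ne0),\qquad v^0(s)=1-\tfrac s2.$$
Each pair has a hidden point $p_i\in[\frac14,\frac34]$ with $v^{i+}(p_i)=v^{i-}(1-p_i)=\frac12$. Then $w^\star=\frac12$ and $\mathrm{OPT}=1$. All the instances below satisfy the assumptions with $C=4$ and $W=1/4$.

Let $\rho_t$ be the regret in round $t$. Let the *rent* $r_t$ be the agent's payoff minus $\frac12$. An attack on $0$ has $r_t=\rho_t\ge0$, and any other attack has $r_t\le\frac12\le\rho_t$. Below, $R$ denotes the regret of a given policy, averaged over a random instance.

### 5.1 Dependence on the agent's horizon

**Theorem 5.1.** *For known $\gamma\ge1/2$, every policy has regret $\Omega(\min\{T,T_\gamma\log n\})$ on some game in this family with linear payoffs.*

*Proof.* Draw $b\in\{0,1\}^k$ uniformly. In pair $i$, one target has rent $(\frac34-s)/2$ at coverage $s$, and the other has rent $(\frac14-s)/4$. The bit $b_i$ says which is which. Summed over both targets and both values of $b_i$, the rents at $x$ equal
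$$\tfrac78-\tfrac34(x_{i+}+x_{i-})\ge\tfrac18.$$

Let $U_b$ be the optimal discounted rent of type $b$, and let $\mathbb E_b$ refer to his optimal play. Let $b^i$ be $b$ with bit $i$ flipped. Consider the agent policy that plays like type $b$ before round $t$, and afterwards attacks a uniformly random target of pair $i$. Both $b$ and $b^i$ can use this policy, and their payoffs differ only on pair $i$. Hence
$$U_b+U_{b^i}\ge2\Big(U_b-\mathbb E_b\sum_{s\ge t}\gamma^{s-1}r_s\Big)-\mathbb E_b\sum_{s<t}\gamma^{s-1}\mathbf 1\{y_s\in\text{pair }i\}+\frac1{16}\sum_{s\ge t}\gamma^{s-1}.$$

Averaging over $b$ and $i$ cancels the $U$ terms. Write $G_t=\sum_{s=t}^T\gamma^{s-t}\mathbb E\rho_s$ and $\Sigma=\sum_{j=0}^{T-1}\gamma^j$. For $t\le\lceil T/2\rceil$ we have $\sum_{s=t}^T\gamma^{s-t}\ge\Sigma/2$, and so
$$2G_t\ge\frac\Sigma{32}-\frac{\Sigma}{k\gamma^{t-1}}\mathbf 1\{t>1\}.$$

Taking $t=1$ gives $R\ge\Sigma/64=\Omega(\min\{T,T_\gamma\})$, which settles the case of bounded $k$. For large $k$, we get $G_t\ge\Sigma/128$ whenever $t\le\lceil T/2\rceil$ and $\gamma^{t-1}\ge64/k$. Since $\log(1/\gamma)\le2/T_\gamma$, there are $\Omega(\min\{T,T_\gamma\log n\})$ such rounds. The claim follows from $\sum_tG_t\le\Sigma R$. ∎

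### 5.2 Dependence on the time horizon

**Theorem 5.2.** *Let $\gamma\in(0,1)$ be known. Suppose $T$ exceeds an absolute constant and $\log T\ge\frac14\log^2(nT_\gamma)$. Then every policy has regret $\Omega(n\log\log T)$ on some game in this family with linear payoffs.*

*Proof.* Draw the $p_i$ independently and uniformly from $\{\frac14+\frac j{2T}:j\in[T]\}$, and give the pair payoffs slope $-\frac12$. We may assume $R\le n\log T$. Let $q_t\in\mathbb R^k$ list the coverages of the targets $i+$ in round $t$.

*Low regret forces accurate play.* A best response in round $t$ has rent at least $\frac12\|q_t-p\|_\infty$. The agent could best respond from round $t$ onward, so
$$\tfrac12\mathbb E\|q_t-p\|_\infty\le\sum_{s\ge t}\gamma^{s-t}\mathbb E\rho_s.$$
Sum over $t$ and apply Markov's inequality. With probability at least $1/2$, we have $\sum_t\|q_t-p\|_\infty\le4T_\gamma R$.

Put $t_0=\lceil10^4nT_\gamma\log T\rceil^2$. On this event, for every $t\ge t_0$, more than half of $q_1,\dots,q_t$ are within $t^{-1/2}$ of $p$. So is their coordinatewise median $\hat p_t$.

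*Accurate play requires many costly attacks.* Fix the principal's random seed, so that $\hat p_t$ is a function of $y_1,\dots,y_t$. Give this sequence the weight
$$\omega_t=\prod_{s\le t:\,y_s\ne0}2ns^2.$$
The sum of $1/\omega_t$ over all sequences is at most $\prod_s(1+\frac1{2s^2})\le e$. So at most $e\,t^{k/4}$ sequences have $\omega_t\le t^{k/4}$. Any fixed point is within $t^{-1/2}$ of $p$ with probability at most $(5t^{-1/2})^k$. Therefore, for $t_0\le t\le T$,
$$\Pr\big(\omega_t\le t^{k/4}\text{ and }\|\hat p_t-p\|_\infty\le t^{-1/2}\big)\le e(5t^{-1/4})^k\le5e\,t^{-1/4}.$$

Let $t_j=t_0^{2^j}$, and let $J$ be the last index with $t_J\le T$. These probabilities sum to less than $1/4$ over the $t_j$. So with probability at least $1/4$, we have $\omega_{t_j}>t_j^{k/4}$ for all $j\le J$.

Let $M_i$ count the attacks on targets other than $0$ in $(t_{i-1},t_i]$, with $t_{-1}=0$. Each of them contributes a factor of at most $t_i^3$ to the weight. On the last event, this gives
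$$\sum_{i\le j}M_i2^{i-j}\ge k/12\qquad\text{for all }j\le J.$$
Summing over $j$ gives $\sum_iM_i\ge k(J+1)/24$. Each such attack costs at least $1/2$. Finally, $\log t_0=O(\sqrt{\log T})$, so $J+1=\Omega(\log\log T)$. ∎

*Proof of Theorem 1.1.* The upper bound is Theorem 4.5(2), together with the trivial bound $T$. If $T$ is bounded or $T\le T_\gamma\log n$, Theorem 5.1 gives the lower bound. Otherwise, combine it with Theorem 5.2 when $\log T\ge\frac14\log^2(nT_\gamma)$. If that inequality fails, then $T\ge n^{\log n}$ forces $T_\gamma>n$ and $\log T<\log^2T_\gamma$. In this case $n\log\log T=O(T_\gamma\log n)$, and Theorem 5.1 suffices again. ∎

### 5.3 Myopic agents

**Theorem 5.3.** *For $T\ge10n$, every policy has regret $\Omega(n\log(T/n))$ against a best-responding agent in some game in this family.*

*Proof.* Let $J=\lfloor\log_{10}(T/k)\rfloor$ and $\lambda_j=5^{-j}/4$. Each pair has $J$ independent random bits. They define nested intervals $[l_j,h_j]$, starting from $[l_0,h_0]=[\frac14,\frac34]$, where bit $j$ selects the second or the fourth fifth of the previous interval. Let $p_i$ be the midpoint of the last interval.

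Define the payoffs by linear interpolation through
$$v^{i+}(l_j)=v^{i-}(1-h_j)=\tfrac12+\lambda_j\quad(0\le j\le J),\qquad v^{i+}(p_i)=v^{i-}(1-p_i)=\tfrac12,$$
and extend them with slope $-\frac12$. All slopes lie in $[-2,-\frac12]$.

Fix a strategy $x$ and the first $j<J$ bits of pair $i$. For some value of the next bit, $x_{i+}\notin[l_{j+1},h_{j+1}]$. One target of the pair then has rent above $\lambda_{j+1}$. Moreover, any rent above $\lambda_{j+1}$ is unaffected by the bits after $j+1$.

We reveal bits lazily, in order within each pair. Given $x$, choose a target $y$ and a completion of the revealed bits that jointly maximize $v^y(x_y)$.

- If $y=0$, or the pair of $y$ is fully revealed, answer $y$.
- Otherwise reveal the next bit of that pair. Answer $y$ if it agrees with the completion, and choose again if it does not.

By the preceding paragraph, the true payoff of the answer equals the maximum over all targets and completions. The answer is therefore a best response.

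Let $P$ be the probability that all $kJ$ bits are eventually revealed. Each revealed bit agrees with probability $1/2$, and each agreement causes an attack on a target other than $0$. Hence $R\ge PkJ/4$. While some bit is hidden, an attack on $0$ has rent, and thus regret, at least $\lambda_J$. Hence $R\ge(1-P)T\lambda_J\ge(1-P)kJ/4$. Together these give $R\ge kJ/8$. ∎

Theorems 5.1 and 5.3 show that Corollary 3.3, capped at $T$, is optimal for $C\ge4$ and $W\le1/4$. For $\gamma<1/2$, its second term is dominated by the first.

**Remark 5.4 (Query complexity).** Take $J=\lfloor\log_5(1/(4\delta))\rfloor$ in the same construction. A $\delta$-estimate then determines all the bits. An algorithm that finds one with probability $2/3$ must cause all bits to be revealed with probability at least $1/3$. It therefore makes at least $kJ/6$ best-response queries in expectation. So the query bound of Clinch is optimal up to a constant factor when $C\ge4$ and $\delta\le1/(20Cn)$.

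## 6 Conclusion

We determined the minimax regret of learning in SSGs against discounting agents, for fixed regularity constants. The number of targets multiplies the agent's horizon only logarithmically. Knowing a discount factor $\gamma\ge1/2$ improves the dependence on $T$ from $\log T$ to $\log\log T$. Three questions remain.

First, our lower bound for known $\gamma$ does not always match the upper bound when $T<n^{\log n}$. We also have not determined the optimal dependence on $C$ and $W$, or the exact logarithmic factors when $\gamma$ is unknown.

Second, Theorem 4.5 uses the exact value of $\gamma$, and it relies on the agent responding to very small incentives, as the model prescribes. We make no claim about its running time. How much of the doubly logarithmic rate survives when the agent optimizes only approximately?

Third, Proposition 2.4 does not use the structure of security games. Which other principal-agent problems admit reactive blocks that need only a few delays?

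## References

- [ADHX25] M. Albert, Q. Dawkins, M. Han, H. Xu. Is learning effective in dynamic strategic interactions? Evidence from Stackelberg games. arXiv:2504.15568.
- [AM12] P. Azar, S. Micali. Rational proofs. STOC 2012.
- [ARS13] K. Amin, A. Rostamizadeh, U. Syed. Learning prices for repeated auctions with strategic buyers. NeurIPS 2013.
- [BHP14] A. Blum, N. Haghtalab, A. Procaccia. Learning optimal commitment to overcome insecurity. NeurIPS 2014.
- [CAK23] N. Collina, E. R. Arunachaleswaran, M. Kearns. Efficient Stackelberg strategies for finitely repeated games. AAMAS 2023.
- [Dru17] A. Drutsa. Horizon-independent optimal pricing in repeated auctions with truthful and strategic buyers. WWW 2017.
- [GGT+19] J. Gan, Q. Guo, L. Tran-Thanh, B. An, M. Wooldridge. Manipulating a learning defender and ways to counteract. NeurIPS 2019.
- [HLNW22] N. Haghtalab, T. Lykouris, S. Nietert, A. Wei. Learning in Stackelberg games with non-myopic agents. EC 2022; *Operations Research*, doi:10.1287/opre.2022.0423. Numbering follows arXiv:2208.09407, May 2025 version.
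- [KL03] R. Kleinberg, T. Leighton. The value of knowing a demand curve. FOCS 2003.
- [KYK+11] D. Korzhyk, Z. Yin, C. Kiekintveld, V. Conitzer, M. Tambe. Stackelberg vs. Nash in security games. *JAIR*, 2011.
- [LCM09] J. Letchford, V. Conitzer, K. Munagala. Learning and approximating the optimal strategy to commit to. SAGT 2009.
- [LL26] C. Li, T. Lin. Learning to design information. arXiv:2611.05701.
- [MM14] M. Mohri, A. Muñoz Medina. Optimal regret minimization in posted-price auctions with strategic buyers. NeurIPS 2014.
- [MP89] D. Mookherjee, I. Png. Optimal auditing, insurance, and redistribution. *Quarterly Journal of Economics*, 1989.
- [Mye81] R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.
- [Nov62] A. Novikoff. On convergence proofs on perceptrons. Symposium on the Mathematical Theory of Automata, 1962.
- [PSTZ19] B. Peng, W. Shen, P. Tang, S. Zuo. Learning optimal strategies to commit to. AAAI 2019.
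- [VD18] A. Vanunts, A. Drutsa. Optimal pricing in repeated posted-price auctions. arXiv:1805.02574.
- [WZY25] Y. Wu, X. Zhong, Z. Yang. Learning to lead: Incentivizing strategic agents in the dark. arXiv:2506.08438.
- [ZT15] Song Zuo, P. Tang. Optimal machine strategies to commit to in two-person repeated games. AAAI 2015.
- [Zuo26] Shiliang Zuo. The power of menus in dynamic pricing: Optimal regret and equivalence results. arXiv:2604.24093.

## A Supplementary Material for the Framework (Section 2)

### A.1 Equilibrium structure (proofs of Lemmas 2.1 and 2.2)

*Proof of Lemma 2.1.* Every minimizer of $w$ dominates $x^\star$. So $x^\star\in\mathcal X$ and $w(x^\star)=w^\star$. By continuity, $v^y(x^\star_y)=w^\star$ on $A^\star$. By definition, $x^\star_y=0$ elsewhere.

If $y$ is a best response to $x$, then $v^y(x_y)\ge w^\star$, so $y\in A^\star$ and $x_y\le x^\star_y$. Conversely, every $y\in A^\star$ is a best response to $x^\star$. This gives the formula for $\mathrm{OPT}$ and the bound $x^\star_y\ge W$.

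For (2), if $s>x^\star_y$, then $v^y(s)\le w^\star-(s-x^\star_y)/C$. For (3), if $x^\star_y>x_y$, then $y\in A^\star$ and $w(x)\ge w^\star+(x^\star_y-x_y)/C$. For (4), a feasible point of this form would have level below $w^\star$. ∎

*Proof of Lemma 2.2.* The description of $A^\star$ follows from Lemma 2.1(1) and $\delta<W/2$. For $y\in A^\star$, the coverage of $y$ in $\ell^y$ is between $2C^2\delta$ and $4C^2\delta$ below $x^\star_y$. In particular it is at least $2W/3$, so $\ell^y\in\mathcal X$.

At $\ell^y$, the payoff of $y$ lies in $[w^\star+2C\delta,\ w^\star+4C^3\delta]$. Every other target pays at most $w^\star+C\delta$, and those in $A^\star$ pay at least $w^\star-C\delta$. This gives the margins. Uncovering $y$ raises its payoff by at least $2W/(3C)$, which bounds $w(0)-w(\ell^y)$. Finally,
$$u^{\hat y}(\tilde x_{\hat y})\ge u^{\hat y}(\ell_{\hat y})-3C^3\delta\ge\mathrm{OPT}-4C^3\delta.\qquad∎$$

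### A.2 Isolating a block (proof of Proposition 2.4)

The claim is immediate for a myopic agent. An agent with discount factor $\beta\in(0,\gamma]$ faces a finite, fully observed decision process. So almost surely his actions are optimal under backward induction.

Let $F_i(o)\in[0,T_\gamma]$ be his optimal value after the delay, given that copy $i$ is selected and has output $o$. The copies and the idle rounds do not depend on earlier copies. By backward induction over the copies, his continuation value at the end of copy $i$ has the form
$$\text{constant}+\frac{\beta^{d_i}}m\sum_{j\le i}F_j(o_j),\qquad d_i\ge D.$$
Only the term $j=i$ depends on his play in copy $i$. This term lies in $[0,\gamma^DT_\gamma/m]\subseteq[0,\varepsilon]$. ∎

## B Supplementary Material for the Search Algorithms (Section 3)

### B.1 Progress of Lift (proof of Lemma 3.1)

Let $\beta\le\gamma$ be the agent's discount factor, and let $f_t$ be his payoff in round $t$ of the block. The block is deterministic, so Proposition 2.4 applies to the realized path.

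**Step 1: misleading attacks are rare.** Let $A=\{y:x^\star_y\ge\ell_y+2\eta\}$, and let $k$ be the number of attacks outside $A$. Put $b=w(\ell)-C\eta$. In every round the agent can secure at least $b$, and he receives at most $b+C\eta$. An attack outside $A$ pays at most $w^\star+2C\eta<b-17C\eta$.

Let $U_t=\sum_{s=t}^N\beta^{s-t}(f_s-b)$. Proposition 2.4 gives $U_t\ge-\varepsilon$ for all $t$. Hence
$$NC\eta-17kC\eta\ \ge\ \sum_{t=1}^N(f_t-b)\ =\ U_1+(1-\beta)\sum_{t=2}^NU_t\ \ge\ -N\varepsilon.$$
Since $\varepsilon\le C\eta$, we get $k\le N/8$.

**Step 2: there is a rest.** Since $\ell\le x^\star$, we have $\mathbf 1_A\in Z$. The potential $\|z-\mathbf 1_A\|_2^2$ starts at no more than $n$, and projection cannot increase it.

An update at $y$ has $z_y<1/2$. It lowers the potential by at least $1/4$ if $y\in A$, and raises it by at most $3/4$ otherwise. With no rest, the final potential would be at most $n-N/4+k\le n-N/8<0$. This is impossible.

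**Step 3: the output contains all near-best targets.** Let the first rest occur in round $t$, at target $y$. Put $a=v^y(\ell_y+\eta)\le w(\ell)-\eta/C$. Target $y$ pays exactly $a$ in round $t$ and at least $a$ in every round.

Fix $j\notin S^\circ$ and put $\Delta=v^j(\ell_j)-a$. We claim that $\Delta\le2N\varepsilon$, and we may assume $\Delta>\varepsilon$. Measure payoffs relative to $a$. The realized payoff from round $t$ onward is $\beta U$, where $U=\sum_{s>t}\beta^{s-t-1}(f_s-a)$. Consider two deviations.

- Attack $j$ in round $t$ and $y$ afterwards. This earns at least $\Delta$, because $j$ is not raised in round $t$. So $\beta U\ge\Delta-\varepsilon>0$, and hence $U\ge\Delta-\varepsilon$.
- Skip the rest, make the later attacks one round early, and attack $j$ in round $N$. This earns $U+\beta^{N-t}\Delta$, because $j$ is not raised in the final state. So $(1-\beta)U+\beta^N\Delta\le\varepsilon$.

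Together these give $(1-\beta+\beta^N)\Delta\le2\varepsilon$. By Bernoulli's inequality, $1-\beta+\beta^N\ge1/N$, which proves the claim.

Since $2N\varepsilon=\eta/(2C)$, every $j\notin S^\circ$ has $v^j(\ell_j)\le w(\ell)-\eta/(2C)$. Every $j\in S^\circ$ satisfies the same bound once its coverage is raised by $\eta/2$. ∎

### B.2 Search with threats (proof of Theorem 3.4)

Put $\kappa=4C^2\varepsilon$ and $\xi=13C^3\varepsilon=\delta W/(2Cn)$. Define the *depth* of a strategy by $d(x)=w(0)-w(x)$, and let $d^\star=w(0)-w^\star\ge W/C$.

**Initialization.** Play $0$ as a one-round block and call the response $r$. Then $v^r(0)\ge w(0)-\varepsilon>w^\star$, so $r\in A^\star$.

The initial *threat* is $p=\frac Wn\mathbf 1_S$, where $S=\{y:We_y\in\mathcal X\}$ contains $A^\star$. It is feasible by convexity, and $d(p)\ge W/(Cn)$. This depth bound will be maintained.

**Comparisons.** A comparison block takes a coverage $c$ for $r$ and a coverage $a_y$ for each $y\ne r$. It spends four rounds on each $y$.

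- If $ce_r+a_ye_y$ is feasible, play it. For the next three rounds, play $0$ if the response was $r$ or $y$, and play $p$ otherwise. Target $y$ *wins* if the response was $y$, and loses otherwise.
- If it is infeasible, play $0$ four times. Target $y$ loses.

Switching the response from $y$ to $r$ changes no strategy in the block. So Proposition 2.4 gives
$$y\text{ wins}\ \Longrightarrow\ v^y(a_y)\ge v^r(c)-\varepsilon.\tag{1}$$
If $c\le x^\star_r$ and $w(0)-v^r(c)\le2d(p)$, we also have
$$y\text{ loses}\ \Longrightarrow\ v^y(a_y)\le v^r(c)+\varepsilon.\tag{2}$$
To see (2), note that infeasibility implies $a_y>x^\star_y$, so $v^y(a_y)\le w^\star\le v^r(c)$. In the feasible case, attacking $r$ instead of a third target gains at least $(0.9+0.9^2+0.9^3-2)d(p)>\varepsilon$. The response is therefore $r$ or $y$, and Proposition 2.4 gives (2).

**Candidates.** Given $b\in[0,1]$, reject it if $c=b+\kappa>1$. Otherwise bisect $[0,1]$ for all $y\ne r$ in parallel, using one comparison block per step. A win raises the lower endpoint to the midpoint, and a loss lowers the upper endpoint. Stop at width at most $\varepsilon$.

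Let $z_y$ be the lower endpoint, and let $z_r=b$. *Accept* $b$ if $z\in\mathcal X$ and the response to $z$, played as a one-round block, is $r$.

Let $\theta$ be the largest $s\le x^\star_r$ with $w(0)-v^r(s)\le2d(p)$. We have $\theta\ge2\kappa$, because $2\kappa\le W$ and $\varepsilon+2C\kappa\le d(p)$. Also,
$$v^r(\theta)=\max\{w^\star,\ w(0)-2d(p)\}.$$

Every $b\le\theta-2\kappa$ is accepted. Indeed, $v^r(c)\ge w^\star+\kappa/C>w^\star+\varepsilon$, so (1) gives $z\le x^\star$, and $z$ is feasible. Each upper endpoint $h$ satisfies $v^y(h)\le v^r(c)+\varepsilon$, either by (2) or because $h=1$. Hence
$$v^y(z_y)\le v^r(c)+2C\varepsilon\le v^r(b)-2C\varepsilon,$$
and the response to $z$ is $r$.

**Strengthening the threat.** Test $b=0$, and then bisect over $b\in[0,1]$ to width at most $\varepsilon$, raising the lower endpoint on acceptance. This finds an accepted $b\ge\theta-3\kappa$. Its strategy $z$ has $w(z)\le v^r(b)+\varepsilon\le v^r(\theta)+\xi$. Therefore
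$$d(z)\ge\min\{d^\star,2d(p)\}-\xi\ge\min\{d^\star-\xi,\ \tfrac32d(p)\}\ge W/(Cn).$$
Replace $p$ by $z$. If nothing is accepted, which can happen only outside the theorem's hypotheses, keep $p$.

ThreatSearch does this $\lceil\log_{3/2}(Cn/W)\rceil$ times and outputs $p$. The total is $O(\log^3(1/\varepsilon))$ blocks.

At the end, $w(p)\le w^\star+\xi$, so Lemma 2.1(3) gives $x^\star\le p+C\xi\mathbf 1$. Acceptance gives $v^r(b)\ge w^\star-\varepsilon$. Together with (1), this shows that every $y$ with $p_y>0$ has
$$v^y(p_y)\ge w^\star-C\kappa-2\varepsilon\ge w^\star-\xi.$$
Lemma 2.1(2) then gives $p\le x^\star+C\xi\mathbf 1$. Since $C\xi\le\delta$, the output is a $\delta$-estimate. ∎

## C Supplementary Material for Unknown Discount Factor (Section 4.2)

*Proof of Lemma 4.6.* Put $\zeta=\delta^2$ and $A=\{y:\ell_y>W/2\}$. Let $\bar\ell$ equal $\ell_y+2\zeta$ on $A$ and zero elsewhere. Check plays $\ell-3C^2\zeta e_y$ for each $y\in A$. It passes if all of the following hold:

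- each response is the corresponding $y$;
- $\ell_y\le\zeta$ for all $y\notin A$;
- $\bar\ell\notin\mathcal X$.

A $\zeta$-estimate passes, by Lemma 2.2, Lemma 2.1(4), and downward closure.

Conversely, suppose $\ell$ passes. The first two conditions and Lemma 2.1(2) give $\ell\le x^\star+4C^2\zeta\mathbf 1$. Since $\bar\ell$ is infeasible, some $y\in A$ has $x^\star_y<\ell_y+2\zeta$. The response to its query gives
$$w(\ell)\le v^y(\ell_y-3C^2\zeta)+\zeta\le w^\star+6C^3\zeta.$$
By Lemma 2.1(3), $x^\star\le\ell+6C^4\zeta\mathbf 1$. Since $6C^4\zeta\le\delta$, the point $\ell$ is a $\delta$-estimate. ∎
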